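\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\M}{\mathcal M}
\newcommand{\F}{\mathcal F}
\newcommand{\HH}{\mathcal H}
\newcommand{\T}{\mathcal T}
\newcommand{\ja}{\mathsf a}
\newcommand{\NS}{\mathrm{NS}}
\newcommand{\Ra}{\mathrm{R}}
\newcommand{\Rt}{\widetilde{\mathrm R}}

\title{Determinant formulae and convergence\\ of toric N=1 superconformal blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The recurrence relations for 1-point toric N=1 superconformal blocks are solved in all spin structures. Each block is an explicit infinite product times a Fredholm determinant of Cauchy type. It is deduced that the blocks converge in the whole disc $|q|<1$ for every central charge $c\notin(-\infty,\frac32]$, every external weight and every non-degenerate intermediate weight. For $c\leqslant\frac32$ the same holds outside a set of intermediate weights of Hausdorff dimension zero.
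\end{abstract}

\section{Introduction}

Conformal blocks carry the part of a 2-dimensional CFT correlator that is fixed by symmetry \cite{BPZ}. The 1-point block on the torus enters one of the two basic consistency conditions, modular invariance \cite{Sonoda}. This condition compares the block at $\tau$ and at $-1/\tau$, so it requires a function of $q=e^{2\pi i\tau}$ on the whole unit disc. Representation theory supplies only a formal power series.

The coefficients of such series are usually computed from the recursion of Al.~Zamolodchikov \cite{Zam}. It was carried over to the torus in \cite{Pog,HJS09} and to general Virasoro blocks in \cite{CCY}. Explicit sums for the coefficients follow by iterating it \cite{Perl} or by inverting the Gram matrix \cite{FQS}.

For the N=1 algebra the spheric recursions were obtained in \cite{HJS06,HJS08,Such}, and the toric ones by Hadasz, Jask\'olski and Suchanek \cite{HJS12}. Collier, M\"uhlmann, Rangamani, Tsiares and Zheng \cite{CMRTZ} recently corrected several ingredients of the toric recursions. They also found a further block in the odd spin structure, proposed a recursion for it, and tested modular covariance numerically. Multi-point and higher genus N=1 blocks can now be computed order by order \cite{BG,CWYZ}, and the toric NS block has been related to instanton sums \cite{BMT}. We know of no proof that the toric N=1 series converge in the unit disc.

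More is known for the Virasoro algebra. Improving on \cite{ABT}, Le Floch \cite{LF} proved convergence of the toric block in $|q|<1$ for $c\notin[25,\infty)$ and generic weights. For $c>25$ there are probabilistic results for real momenta and restricted external weights \cite{GRSS}; see also \cite{BGKRX}. Further work on Virasoro blocks is announced in \cite{CLE}. The theorem of \cite{LF} cannot be transferred to real $b$ through the double Virasoro decomposition used in \cite{CWYZ}, because one of the two Virasoro central charges is then at least $25$.

In this paper we solve the toric N=1 recurrence relations (Theorem \ref{th1}) and prove convergence in the unit disc (Theorem \ref{th2}). The recursion is a linear system with a Cauchy matrix. Our main observation is that the determinant of this system is fixed by the $1/\Delta$ term of the block, and that it is an infinite product with no zeros in the unit disc. This gives convergence for non-real $b^2$. For real $b^2$ the recursion has small or vanishing denominators, and we reach these values by averaging over $b$. The same proof covers the Virasoro toric block, including $c\geqslant25$ with arbitrary complex external weight.

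Several tools are classical. The determinant algebra is that of multi-soliton tau functions \cite{Hirota}, and the averaging argument is a variant of Hartogs' lemma. The Virasoro counterpart of our $1/\Delta$ term is well known \cite{KPT}. We rederive the recursions, since signs and normalizations matter here, but we claim no priority for them.

The paper has the following plan. The blocks are defined in Section 2 and their residues are computed in Section 3. Section 4 gives the large $\Delta$ asymptotics to order $1/\Delta$. The main results are in Sections 5 and 6. Appendices A and B contain the proofs of two propositions, and Appendix C works out the lowest orders.

\section{1-point toric blocks}

The generators satisfy
\begin{gather*}
[L_m,L_n]=(m-n)L_{m+n}+\tfrac{c}{12}(m^3-m)\delta_{m+n,0},\qquad [L_m,S_k]=(\tfrac m2-k)S_{m+k},\\
\{S_k,S_l\}=2L_{k+l}+\tfrac c3(k^2-\tfrac14)\delta_{k+l,0},
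\end{gather*}
with $k,l\in\mathbb Z+\frac12$ in the NS sector and $k,l\in\mathbb Z$ in the R sector. We put
\[
c=\tfrac32+3Q^2,\qquad Q=b+b^{-1},\qquad x_{m,n}=mb+nb^{-1}.
\]
The external weight $d$ and the intermediate weight $\Delta$ are written as
\[
d=\frac{Q^2-\lambda^2}{8},\qquad \Delta=\Delta_0-\frac{x^2}{8},\qquad
\Delta_0=\frac{Q^2}{8}\ \ (\NS),\quad \Delta_0=\frac c{24}\ \ (\Ra).
\]
Let $\M_x$ be the Verma module with highest weight vector $\nu_x$ of weight $\Delta$. Its basis consists of the ordered monomials in $L_{-n},S_{-k}$, with $n,k>0$, applied to $\nu_x$. In the R sector we take the ungraded module, in which
\[
S_0\nu_x=p\,\nu_x,\qquad p=\frac{ix}{2\sqrt2}.
\]
The level operator is $N=L_0-\Delta$. The module has a symmetric bilinear form with $L_n^T=L_{-n}$, $S_k^T=S_{-k}$ and $\langle\nu_x|\nu_x\rangle=1$. We denote by $\sigma:\M_x\to\M_{-x}$ the map with $\sigma\nu_x=\nu_{-x}$ that commutes with all $L_n$ and anticommutes with all $S_k$.

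Let $I$ be the set of pairs $i=(r,s)$ of positive integers with $r+s$ even (NS) or odd (R). Put
\begin{equation}\label{uv}
n_i=\frac{rs}2,\qquad u_i=\Delta_0-\frac{x_{r,s}^2}{8},\qquad v_i=u_i+n_i=\Delta_0-\frac{x_{r,-s}^2}{8}.
\end{equation}
The Gram determinant at level $f$ is a nonzero constant times a product of powers of $\Delta-u_i$ with $n_i\leqslant f$ \cite{MRC}. We call $\Delta$ \emph{non-degenerate} if $\Delta\neq u_i$ for all $i\in I$.

A \emph{chiral vertex of type} $\epsilon=\pm1$ is a pair $(V,W)$ of bilinear forms on $\M_{x_1}\times\M_{x_2}$, written as operators, which obey the Ward identities
\begin{equation}\label{ward}
\begin{aligned}
{}[L_n-L_0,V]&=nd\,V, & S_kV-\epsilon VS_k&=W,\\
[L_n-L_0,W]&=n(d+\tfrac12)W,\qquad & S_kW+\epsilon WS_k&=[L_0,V]+2kd\,V.
\end{aligned}
\end{equation}
These are the 3-point blocks of a super-primary field and of its $S_{-1/2}$ descendant, placed at $z=1$. A vertex is determined by $\langle V\rangle=\langle\nu_{x_1}|V|\nu_{x_2}\rangle$ and $\langle W\rangle$. The matrix elements of the normalized vertices defined below are polynomials in $x_1,x_2,d,c$ \cite{HJS06,HJS08}. For $x_1=x_2=x$ and non-degenerate $\Delta$, the inverse Gram matrix turns $V$ and $W$ into matrices on $\M_x$. Their traces are taken level by level. We omit the prefactor $q^{\Delta-c/24}$ throughout.

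\subsection{$\NS$ and $\widetilde{\NS}$ sectors}

We normalize by $(\langle V\rangle,\langle W\rangle)=(1,0)$ for $\epsilon=+$ and by $(0,1)$ for $\epsilon=-$. The two blocks are
\[
\F^{\NS,+}=\Tr q^NV,\qquad \F^{\NS,-}=\Tr q^NW,
\]
where the sign in the label is the type of the vertex. They are series in $q^{1/2}$, and analyticity in $q$ will always mean analyticity in $q^{1/2}$. The $\widetilde{\NS}$ blocks are obtained by $q^{1/2}\to-q^{1/2}$ and need no separate treatment.

\subsection{$\Ra$ and $\Rt$ sectors}

Here \eqref{ward} forces $\langle W\rangle=(p_1-\epsilon p_2)\langle V\rangle$, and we normalize by $\langle V\rangle=1$. There are four blocks:
\begin{align*}
\F^{\Ra,+}&=\Tr q^NV, & \F^{\Ra,-}&=p^{-1}\Tr q^NS_0V=(2p)^{-1}\Tr q^NW,\\
\F^{\Rt,-}&=\Tr q^NV, & \F^{\Rt,+}&=p^{-1}\Tr q^NS_0V.
\end{align*}
Conjugation by $\sigma$ shows that $\Tr q^NV$ is even in $x$ and $\Tr q^NS_0V$ is odd. So all four blocks are functions of $\Delta$, and the division by $p$ creates no pole.

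The graded Ramond module is $\M_x\oplus\M_{-x}$, with parity operator $\sigma$. Identifying its even part with $\M_x$, one recognizes the first three traces as the blocks $\F^{\lambda(+)}_{\beta,\rm e}$, $\F^{*\lambda(-)}_{\beta,\rm e}$, $\F^{\lambda(-)}_{\beta,\rm e}$ of \cite{HJS12}, up to normalization. The fourth inserts the supercurrent zero mode in the odd spin structure. We include it because the level $\frac32$ descendant considered in \cite{CMRTZ} leads to such an insertion.

For each of the six blocks the elliptic block $\HH_\Delta(q)=\sum_fH_f(\Delta)q^f$ is defined by
\begin{equation}\label{ell}
\F=\Xi\,\HH_\Delta,\qquad
\Xi=\frac{\prod_{k>0}(1+q^k)}{\prod_{n\geqslant1}(1-q^n)}\ \ (\NS,\Ra),\qquad \Xi=1\ \ (\Rt).
\end{equation}
Here and below, sums and products over $k>0$ run over the fermionic modes of the given sector.

\section{Residues}

In this section $b$ is generic. We use three known facts.

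\begin{enumerate}
\item The module $\M_{x_{r,s}}$ has a singular vector $\chi=D\nu_{x_{r,s}}$ at level $\frac{rs}2$, with $D=S_{-1/2}^{rs}+\dots$ (NS) or $D=L_{-1}^{rs/2}+\dots$ (R). It generates an irreducible submodule isomorphic to $\M_{x'}$, where $x'=(-1)^sx_{r,-s}$, and this submodule is the radical of the form \cite{IK,HJS08,Such}.

\item The inverse Gram matrix has a simple pole at $\Delta=u_{rs}$. Its residue is $A_{rs}$ times the inverse Gram matrix of the submodule, where $A_{rs}^{-1}=\partial_\Delta\langle D\nu_x|D\nu_x\rangle$ at $x=x_{r,s}$ \cite{HJS06,Such}.

\item Define the fusion polynomials
\[
\Pi_\epsilon(x)=\prod_{\substack{0\leqslant k<r,\ 0\leqslant l<s\\ (-1)^{k+l}=\epsilon}}\frac{(x-x_{r-1-2k,\,s-1-2l})^2-\lambda^2}{8}.
\]
For a normalized vertex of type $\epsilon$, let $Z$ be the member of the pair $(V,W)$ that is normalized to $1$, and let $Z^c$ be the other member. Then \cite{HJS06,HJS08,Such}
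\begin{equation}\label{fus}
\langle\chi|Z|\nu_x\rangle=\Pi_\epsilon(x)\quad(rs\text{ even}),\qquad
\langle\chi|Z^c|\nu_x\rangle=\Pi_\epsilon(x)\quad(rs\text{ odd}).
\end{equation}
\end{enumerate}
Odd $rs$ occurs only in the NS sector. Note that $\Pi_\epsilon(-x)=\Pi_{\epsilon}(x)$ in the NS sector and $\Pi_\epsilon(-x)=\Pi_{-\epsilon}(x)$ in the R sector.

A formula for $A_{rs}$ was proposed in \cite{BZ}, and its Virasoro analogue was proved in \cite{Yan}. We do not assume it, because it follows quickly from \eqref{fus}. Let
\[
E^\epsilon_{rs}=\{(m,n):\ m,n\text{ odd},\ 0<m<2r,\ |n|<2s,\ m\equiv\epsilon n \bmod 4\},\qquad
e_{mn}=\frac{x_{m,n}^2-Q^2}{8}.
\]
Each set $E^\epsilon_{rs}$ has $rs$ elements. A prime on a product means that $(m,n)=(1,1)$ is omitted.

\begin{proposition}\label{p1}
For a block of type $\epsilon$ one has $\operatorname{Res}_{\Delta=u_i}\HH_\Delta=q^{n_i}R_i\,\HH_{v_i}$, where
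\begin{equation}\label{R}
R_{rs}=-\,\epsilon^{rs}\,\frac{y_{rs}}{2Q}\;\frac{\prod_{E^\epsilon_{rs}}(d+e_{mn})}{\prod'_{E^+_{rs}}e_{mn}} .
\end{equation}
Here $y_{rs}=(-1)^sx_{r,-s}$ for the blocks $(\Ra,-)$ and $(\Rt,+)$, and $y_{rs}=x_{r,s}$ for the other four.
\end{proposition}

\begin{proof}
Let $g_\epsilon(x_1,x_2)=\langle D\nu_{x_1}|Z|D\nu_{x_2}\rangle$. At $x_1=x_2=x_{r,s}$ the vertex, restricted to the two submodules, is $g_\epsilon(x_{r,s},x_{r,s})$ times the normalized vertex of type $\epsilon$ on $\M_{x'}\times\M_{x'}$. By fact 2,
\begin{equation}\label{RA}
R_{rs}=\frac{y_{rs}}{x_{r,s}}\,A_{rs}\,g_\epsilon(x_{r,s},x_{r,s}),
\end{equation}
where the first factor comes from the division by $p$.

The map $(V,W)\to(V^T,-\epsilon W^T)$ preserves \eqref{ward} and the normalization. Hence $\langle\nu_x|Z|\chi\rangle=\Pi_\epsilon(x)$ for even $rs$, and $\langle\nu_x|Z^c|\chi\rangle=-\epsilon\Pi_\epsilon(x)$ for odd $rs$. Now set $x_2=x_{r,s}$ and restrict only the second argument to the submodule. For even $rs$ we obtain $\Pi_\epsilon(x_1)$ times the normalized vertex of type $\epsilon$. For odd $rs$ we multiply on the right by the map $\sigma$ of the submodule, and obtain $-\epsilon\Pi_\epsilon(x_1)$ times the normalized vertex of type $-\epsilon$. Applying \eqref{fus} once more, we get in both cases
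\begin{equation}\label{g}
g_\epsilon(x_1,x_{r,s})=(-\epsilon)^{rs}\,\Pi_\epsilon(x_1)\,\widetilde\Pi_\epsilon(x_1),
\end{equation}
where $\widetilde\Pi_\epsilon$ is a polynomial with $\widetilde\Pi_\epsilon(x_{r,s})=\Pi_{(-1)^s\epsilon}(x_{r,-s})$. The factors of $\Pi_\epsilon(x_{r,s})$ are $d+e_{mn}$ with $(m,n)\in E^\epsilon_{rs}$, $n>0$. The factors of $\widetilde\Pi_\epsilon(x_{r,s})$ are those with $n<0$. Thus
\[
g_\epsilon(x_{r,s},x_{r,s})=(-\epsilon)^{rs}\prod\nolimits_{E^\epsilon_{rs}}(d+e_{mn}).
\]

To find $A_{rs}$ take $\epsilon=+$ and $\lambda=Q$. For $x_1=x_2$ the vertex is then $(V,W)=(1,0)$, so $g_+(x,x)=\langle D\nu_x|D\nu_x\rangle$. Since $g_+$ is symmetric, its derivative along the diagonal is twice its derivative in $x_1$. The factor $k=l=0$ of $\Pi_+(x_1)$ vanishes at $x_1=x_{r,s}$ and has derivative $Q/4$ there. With $\partial_x\Delta=-x/4$, formula \eqref{g} gives
\[
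A_{rs}^{-1}=-(-1)^{rs}\,\frac{2Q}{x_{r,s}}\,\prod\nolimits'_{E^+_{rs}}e_{mn}.
\]
Substitution in \eqref{RA} completes the proof.
\end{proof}

\section{Large $\Delta$ asymptotics}

The recursion needs only the limit of $\HH_\Delta$ as $\Delta\to\infty$. To solve it we need the next term as well. Let
\[
B(q)=\sum_{n\geqslant1}\frac{nq^n}{1-q^n},\qquad \Phi(q)=\sum_{k>0}\frac{kq^k}{1+q^k}.
\]

\begin{proposition}\label{p2}
At each order in $q$,
\begin{equation}\label{asym}
\HH_\Delta(q)=1+\frac{\alpha B(q)+\gamma\,\Phi(q)}{\Delta}+O(\Delta^{-2}),
\end{equation}
with the following exponents:
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|c|c}
\text{block}&\alpha&\gamma\\ \hline
(\NS,+),\ (\Ra,+)&\frac12d(d-1)&-d\\
(\NS,-),\ (\Ra,-)&\frac12(d^2-\frac14)&d-\frac12\\
(\Rt,+)&\frac12d(d+1)&0\\
(\Rt,-)&\frac12(d-\frac12)(d-\frac32)&0
\end{array}
\]
\end{proposition}

The proof is in Appendix A. Propositions \ref{p1} and \ref{p2} give the recurrence relation
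\begin{equation}\label{rec}
\HH_\Delta(q)=1+\sum_{i\in I}\frac{q^{n_i}R_i}{\Delta-u_i}\,\HH_{v_i}(q).
\end{equation}
Its denominators are built from $Q=x_{1,1}$ and
\begin{equation}\label{den}
e_{mn}=\tfrac18\,x_{m-1,n-1}\,x_{m+1,n+1},\qquad v_{rs}-u_{r's'}=\tfrac18\,x_{r'-r,s'+s}\,x_{r'+r,s'-s}.
\end{equation}
All coefficients are rational in $b$, so \eqref{rec} holds whenever $b^2\notin\mathbb Q$.

We record one consequence:
\begin{equation}\label{poly}
H_f\prod_{n_i\leqslant f}(\Delta-u_i)\in\mathbb C[x,\lambda,b,b^{-1}].
\end{equation}
Indeed, the left side is a polynomial in $x$ by \eqref{rec}. It is also the quotient of an element of this ring by the Gram determinant, which is monic in $x$ up to a constant.

Proposition \ref{p2} shows that the elliptic blocks $(\Ra,-)$ and $(\Rt,-)$, which are identified in \cite{HJS12}, are different.

\section{Solution of the recurrence relations}

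For a finite subset $J\subset I$ put $n_J=\sum_{i\in J}n_i$ and
\begin{equation}\label{CJ}
C_J=\prod_{i\in J}\Big(-\frac{R_i}{n_i}\Big)\prod_{\{i,j\}\subset J}\frac{(u_i-u_j)(v_i-v_j)}{(u_i-v_j)(v_i-u_j)},\qquad C_\varnothing=1,
\end{equation}
where the second product is over unordered pairs of distinct elements. By \eqref{uv} and \eqref{R}, $C_J$ is completely factorized. Define
\begin{equation}\label{T}
\T_\Delta(q)=\sum_{J}q^{n_J}C_J\prod_{i\in J}\frac{\Delta-v_i}{\Delta-u_i},\qquad \T_\infty(q)=\sum_Jq^{n_J}C_J .
\end{equation}
Only finitely many subsets contribute to each power of $q$.

\begin{theorem}\label{th1}
Let $b^2\notin\mathbb Q$. For each of the six blocks, as formal power series,
\begin{equation}\label{prod}
\T_\infty(q)=\det_{i,j\in I}\Big[\delta_{ij}-\frac{q^{n_j}R_j}{v_i-u_j}\Big]=\prod_{n\geqslant1}(1-q^n)^{\alpha}\prod_{k>0}(1+q^k)^{-\gamma}
\end{equation}
and
\begin{equation}\label{main}
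\HH_\Delta(q)=\prod_{n\geqslant1}(1-q^n)^{-\alpha}\prod_{k>0}(1+q^k)^{\gamma}\;\sum_{J}q^{n_J}C_J\prod_{i\in J}\frac{\Delta-v_i}{\Delta-u_i}.
\end{equation}
The sum in \eqref{main} is the determinant
\[
\T_\Delta(q)=\det_{i,j\in I}\Big[\delta_{ij}-\frac{\Delta-v_i}{\Delta-u_j}\,\frac{q^{n_j}R_j}{v_i-u_j}\Big].
\]
\end{theorem}

\begin{proof}
Modulo any fixed power of $q$ only finitely many labels matter, so all matrices below may be taken finite. Put
\[
K_{ij}=\frac{q^{n_j}R_j}{v_i-u_j},\qquad z_j=\frac{q^{n_j}R_j}{\Delta-u_j},
\]
and let $\mathbf 1$ be the column with all entries $1$. Setting $\Delta=v_i$ in \eqref{rec}, we see that the column $(\HH_{v_i})$ equals $(1-K)^{-1}\mathbf 1$. Therefore
\[
\HH_\Delta=1+z^T(1-K)^{-1}\mathbf 1=\frac{\det(1-K+\mathbf 1z^T)}{\det(1-K)},\qquad
(K-\mathbf 1z^T)_{ij}=\frac{\Delta-v_i}{\Delta-u_j}\,K_{ij}.
\]
Expand both determinants in principal minors. Cauchy's determinant formula, together with $v_i-u_i=n_i$, shows that the minor of $-K$ on $J$ is $q^{n_J}C_J$. Hence the two determinants are $\T_\Delta$ and $\T_\infty$, and $\HH_\Delta=\T_\Delta/\T_\infty$.

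It remains to evaluate $\T_\infty$. The difference $v_i-u_i$ is the same number $n_i$ that appears as the power of $q$. Consequently
\[
\prod_{i\in J}\frac{\Delta-v_i}{\Delta-u_i}=1-\frac{n_J}{\Delta}+O(\Delta^{-2}),
\qquad
\HH_\Delta=1-\frac1\Delta\,q\partial_q\log\T_\infty+O(\Delta^{-2}).
\]
Comparison with \eqref{asym} gives $-q\partial_q\log\T_\infty=\alpha B+\gamma\Phi$. Integrating with $\T_\infty(0)=1$ we obtain \eqref{prod}, and with it \eqref{main}.
\end{proof}

At fixed $d$ the individual terms $C_J$ depend on $b$ and have poles at rational $b^2$. Their sum \eqref{prod} does not depend on $b$ at all.

\section{Convergence}

The products $\Xi$ and $\T_\infty$ are holomorphic and nonzero in $|q|<1$. So it makes no difference whether convergence is stated for $\F$ or for $\HH$.

\begin{theorem}\label{th2}
Consider any of the six blocks, with arbitrary $d\in\mathbb C$ and non-degenerate $\Delta$.
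\begin{enumerate}
\item If $b^2\notin\mathbb R$, the sum over $J$ in \eqref{main} converges absolutely for $|q|<1$, and \eqref{main} is an identity of holomorphic functions.
\item If $c\in\mathbb C\setminus(-\infty,\frac32]$, the series $\sum_fH_fq^f$ converges for $|q|<1$, and its sum is jointly holomorphic in $(q,b,x,\lambda)$. On the Liouville spectrum $x\in i\mathbb R$ one has $|\HH_\Delta(q)-1|\leqslant C/(1+|x|^2)$, locally uniformly in $(q,b,\lambda)$.
\item If $c\leqslant\frac32$, the series converges for $|q|<1$ provided that
\begin{equation}\label{dio}
\log^+\frac1{|\Delta-u_{rs}|}=o(\sqrt{rs})\qquad\text{as }rs\to\infty .
\end{equation}
\end{enumerate}
\end{theorem}

Here $\log^+=\max(\log,0)$. In the proof $b$ ranges over a compact set $\mathcal K\subset\mathbb C\setminus\{0\}$ and $|\lambda|\leqslant\Lambda$. The letter $C$ stands for constants whose value may change from line to line. Since $|mb^2+n|\geqslant|m|\,|\operatorname{Im}b^2|$, and similarly for $m+nb^{-2}$, there is $c_0>0$ such that on $\mathcal K$
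\begin{equation}\label{eta}
|x_{m,n}|\geqslant\eta\,(|m|+|n|),\qquad \eta=c_0|\operatorname{Im}b^2|\leqslant1 .
\end{equation}

\begin{proposition}\label{p3}
For $b^2\notin\mathbb R$, with $C$ depending only on $\mathcal K$ and $\Lambda$,
\[
|v_i-u_j|\geqslant\frac{\eta^2}2,\qquad
|R_{rs}|\leqslant\frac{C(r+s)}{\eta}\,e^{C\sqrt{rs}/\eta},\qquad
|R_{rs}|\leqslant\Big(\frac C\eta\Big)^{2rs}.
\]
\end{proposition}

The proof is in Appendix B.

\subsection{Non-real $b^2$}

Suppose that $|\Delta-u_i|\geqslant\delta>0$ for all $i$. Every non-degenerate $\Delta$ admits such a $\delta$, because $|u_i|\to\infty$ by \eqref{eta}. Hadamard's inequality for the minor of $K$ on a subset $J$ with $l$ elements gives
\[
|q^{n_J}C_J|\leqslant l^{\,l/2}\prod_{j\in J}\frac{2|q|^{n_j}|R_j|}{\eta^2}.
\]
Also $|\Delta-v_j|/|\Delta-u_j|\leqslant1+n_j/\delta$. For $|q|\leqslant\rho<1$ the sum of the absolute values of the terms of $\T_\Delta$ is therefore at most
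\[
\sum_{l\geqslant0}\frac{l^{\,l/2}}{l!}\,M^l,\qquad M=\frac2{\eta^2}\sum_{j\in I}\rho^{n_j}|R_j|\Big(1+\frac{n_j}\delta\Big).
\]
By Proposition \ref{p3}, $M$ is finite, and then so is the sum over $l$. This proves part 1.

The estimate depends on $\Delta$ only through $\delta$. It therefore applies uniformly to all the weights $\Delta=v_i$, with $\delta=\eta^2/2$. Since $\T_\infty$ has no zeros, Cauchy's inequality gives
\begin{equation}\label{cauchy}
|H_f(v_i)|\leqslant C_{\rho,b}\,\rho^{-f}\qquad\text{for all }i,\ f\text{ and }|\lambda|\leqslant\Lambda .
\end{equation}

We now prepare the passage to real $b^2$. For $f>0$ and $b^2\notin\mathbb R$ define
\[
m_f(b)=\sup_{|\lambda|\leqslant\Lambda}\ \sum_{n_i\leqslant f}|R_i\,H_{f-n_i}(v_i)| .
\]
By \eqref{rec},
\begin{equation}\label{Hm}
|H_f(\Delta)|\leqslant m_f(b)\,\max_{n_i\leqslant f}|\Delta-u_i|^{-1}.
\end{equation}
Inequality \eqref{cauchy} and the first bound on $R_{rs}$ give $m_f(b)\leqslant C_{\rho,b}\rho^{-f}$ for every $\rho<1$. Thus $f^{-1}\log^+m_f(b)\to0$ for each $b$ with $b^2\notin\mathbb R$.

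There is also a cruder bound which is explicit in $\eta$. Iteration of \eqref{rec} bounds $m_f$ by a sum over sequences of labels with total level $f$. There are at most $16^f$ such sequences, since $2f$ has at most $4^f$ compositions and at most $2^t$ labels have $rs=t$. Each sequence has at most $2f$ terms. By Proposition \ref{p3},
\[
m_f(b)\leqslant16^f\,(C/\eta)^{4f}\,(2/\eta^2)^{2f}\leqslant(C'/\eta)^{8f}.
\]
The function $\log(1/\eta)$ is integrable on $\mathcal K$ with respect to area. Dominated convergence now yields
\begin{equation}\label{L1}
\int_{\mathcal K}\log^+m_f(b)\,\mathrm d^2b=o(f)\qquad(f\to\infty).
\end{equation}

\subsection{Central charge outside $(-\infty,\frac32]$}

In this range we may take $\operatorname{Re}b>0$. Let $\mathcal K$ be a closed disc in this half-plane. Let $\Omega$ be a set of values of $x$ such that, for some $\delta>0$,
\[
|x\pm x_{r,s}(b)|\geqslant\delta\qquad\text{for all }x\in\Omega,\ b\in\mathcal K,\ (r,s)\in I .
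\]
On $\mathcal K$ the real part of $x_{r,s}$ is at least a positive constant times $r+s$. Hence $\Omega=i\mathbb R$ is allowed. So is a neighbourhood of any $x$ which is non-degenerate at the centre of $\mathcal K$, if $\mathcal K$ is small enough.

For $x\in\Omega$ we have $1+|x|^2\leqslant C(r+s)^2|\Delta-u_{rs}|$. By \eqref{Hm},
\[
(1+|x|^2)\,|H_f|\leqslant Cf^2\,m_f(b)\qquad(b\in\mathcal K,\ b^2\notin\mathbb R).
\]
At fixed $x\in\Omega$ and $\lambda$, the coefficient $H_f$ is holomorphic in $b$ on all of $\mathcal K$, real points included, by \eqref{poly}. So $\log|H_f|$ is subharmonic in $b$. Let $b$ lie in the concentric disc of half the radius, and apply the mean value inequality to the disc of that radius centred at $b$. This gives
\[
\log\big[(1+|x|^2)|H_f|\big]\leqslant\log(Cf^2)+\frac{4}{\operatorname{area}\mathcal K}\int_{\mathcal K}\log^+m_f\,\mathrm d^2b=o(f).
\]
The right side does not depend on $b$, $x$ or $\lambda$. For every $\theta>0$ we thus have
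\[
|H_f|\leqslant \frac{C_\theta\,e^{\theta f}}{1+|x|^2}\qquad(f>0),
\]
uniformly in these variables. All the statements of part 2 follow.

\subsection{Central charge $c\leqslant\frac32$}

Now $b=b_0$ is imaginary. We keep $x$ and $\lambda$ fixed and let $b$ vary in the disc $\mathcal K_t=\{|b-b_0|\leqslant t\}$, with $t$ small. Constants $C$ may depend on $b_0,x,\lambda$, but not on $t$ or $f$. The new difficulty is that $H_f$ has poles in $\mathcal K_t$.

Write $\Delta-u_{rs}=\frac18\phi^+_{rs}\phi^-_{rs}$, where $\phi^\pm_{rs}(b)=x_{r,s}(b)\pm x$. Let $\mathcal P$ be the collection of those $\phi^\pm_{rs}$ with $rs\leqslant2f$ that vanish somewhere in $\mathcal K_t$. By \eqref{poly}, $H_f\prod_{\mathcal P}\phi$ is holomorphic on $\mathcal K_t$. Since $|\partial_b\phi^\pm_{rs}|\leqslant C(r+s)$, each member of $\mathcal P$ satisfies $|\phi^\pm_{rs}|\leqslant Ct(r+s)$ on $\mathcal K_t$. Denote the area average over $\mathcal K_t$ by $\operatorname{av}$. The mean value inequality and \eqref{Hm} give
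\begin{equation}\label{three}
\log|H_f(b_0)|\leqslant\operatorname{av}\log^+m_f+\operatorname{av}\log\max_{n_i\leqslant f}|\Delta-u_i|^{-1}+\sum_{\mathcal P}\log\frac{Ct(r+s)}{|\phi^\pm_{rs}(b_0)|}.
\end{equation}
The first term is $o(f)$ by \eqref{L1}.

For the second term, note that $\Delta-u_{rs}$ is $r^2/(8b^2)$ times a monic quartic polynomial in $b$. If its roots are $b_1,\dots,b_4$, then $\prod_a|b-b_a|^{-1/4}\leqslant\frac14\sum_a|b-b_a|^{-1}$. Hence $\operatorname{av}|\Delta-u_{rs}|^{-1/4}\leqslant C/t$. There are at most $4f^2$ labels, so by concavity of the logarithm the second term is at most $4\log(Cf^2/t)=o(f)$.

For the third term, a member of $\mathcal P$ satisfies
\[
\big|\,r|b_0|-s/|b_0|\,\big|\leqslant|x|+Ct(r+s).
\]
For small $t$ this forces $r\leqslant Cs$ and $s\leqslant Cr$, and therefore $r+s\leqslant C\sqrt f$. Fix $r$ and the sign $\pm$. Among the corresponding members of $\mathcal P$, let $s_0$ label one with the smallest $|\phi^\pm_{rs}(b_0)|$. Its contribution is $o(\sqrt f)$, uniformly in $r$, by \eqref{dio} and the bound $|\phi^\mp_{rs}|\leqslant C(r+s)$. For the other members,
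\[
|\phi^\pm_{rs}(b_0)|\geqslant\tfrac12|\phi^\pm_{rs}(b_0)-\phi^\pm_{rs_0}(b_0)|=\frac{|s-s_0|}{2|b_0|}.
\]
Since $\sum_{l\geqslant1}\log^+(A/l)\leqslant A$ for $A>0$, they contribute at most $Ct\sqrt f$ in total. Summing over $r\leqslant C\sqrt f$, we bound the third term by $Ctf+o(f)$.

Thus $\limsup_f f^{-1}\log|H_f(b_0)|\leqslant Ct$. Letting $t\to0$ proves part 3 and completes the proof of Theorem \ref{th2}. \hfill$\Box$

\medskip
For $c\leqslant\frac32$ all degenerate weights lie in $[\Delta_0,\infty)$, so \eqref{dio} holds for every $\Delta$ off this half-line. If $b^2$ is rational they form a discrete set, and \eqref{dio} holds for every non-degenerate $\Delta$. In general, a weight violating \eqref{dio} satisfies $|\Delta-u_{rs}|<e^{-\sqrt{rs}/l}$ infinitely often, for some integer $l\geqslant1$. Since $\sum_{r,s}e^{-\kappa\sqrt{rs}}$ converges for every $\kappa>0$, such weights form a set of Hausdorff dimension zero.

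Some condition of this kind is necessary. Let $b^2<0$ be irrational and let $d\neq-e_{mn}$ for all odd $m,n$. Then no $R_i$ vanishes, so $H_{n_i}$ has a pole at $u_i$. The $u_i$ with $n_i>l$ are dense in $[\Delta_0,\infty)$ for every $l$. Hence the set of $\Delta$ with $|H_f|>f^f$ for some $f>l$ contains an open dense subset of the half-line. By Baire's theorem the radius of convergence is zero for a dense set of non-degenerate $\Delta$ in $[\Delta_0,\infty)$. We do not claim that \eqref{dio} is the optimal condition.

\subsection{The Virasoro block}

For the Virasoro algebra put $c=1+6Q^2$ and $\Delta_0=Q^2/4$, and replace the denominator $8$ by $4$ in $d$, $\Delta$, $u_i$, $v_i$ and $e_{mn}$. Let $I$ consist of all pairs of positive integers, with $n_i=rs$. The recursion of \cite{Pog,HJS09} is \eqref{rec} with
\[
R_{rs}=-\frac{x_{r,s}}{2Q}\,\frac{\prod_E(d+e_{mn})}{\prod'_Ee_{mn}},\qquad E=E^+_{rs}\cup E^-_{rs}.
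\]
Dropping the fermions in Appendix A gives \eqref{asym} with $\alpha=\frac12d(d-1)$ and $\gamma=0$. In Appendix B each point of $E$ is now its own partner, and the extra denominator $e_{1,-1}=-1$ is harmless. The remaining arguments change only in the values of constants.

So Theorems \ref{th1} and \ref{th2} hold for the Virasoro toric block, with $\frac32$ replaced by $1$. In particular this block converges in $|q|<1$ for all $c\geqslant25$, all complex $d$ and all non-degenerate complex $\Delta$. This covers the half-line of central charges left open in \cite{LF}.

\appendix

\section{Proof of Proposition \ref{p2}}

\paragraph{Free fields.}
Put $x=-2iP$ and $\mu=iQ/2$, so that $\Delta=\Delta_0+P^2/2$ and $p=P/\sqrt2$. Consider the Fock space of the oscillators
\[
[a_m,a_n]=m\,\delta_{m+n,0}\quad(m,n\neq0),\qquad\{\psi_k,\psi_l\}=\delta_{k+l,0}.
\]
In the R sector $\sqrt2\,\psi_0$ acts as the parity of the number of excited fermions. The level operator is the sum $N=N_B+N_F$ of its bosonic and fermionic parts. The standard free field realization is $L_0=\Delta+N$, $L_n=Pa_n+\ell_n$ for $n\neq0$, and $S_k=P\psi_k+s_k$, where
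\[
\ell_n=\tfrac12\sum_{m\neq0,n}a_{n-m}a_m+\tfrac12\sum_kk\,\psi_{n-k}\psi_k+\mu n\,a_n,\qquad
s_k=\sum_{m\neq0}a_m\psi_{k-m}+2\mu k\,\psi_k .
\]
Since $L_n/P\to a_n$ and $S_k/P\to\psi_k$, each level of $\M_x$ is isomorphic to the same level of the Fock space for large $P$. In the Fock basis the entries of $V$ and $W$ are rational in $P$.

Write $\dot U=[N,U]$, $\ja=\sum_{n\neq0}a_n$ and $\Psi=\sum_k\psi_k$. Then
\begin{equation}\label{comm}
\begin{gathered}
{}[a_n,\ja]=n,\qquad[a_n,\dot\ja]=n^2,\qquad\{\psi_k,\Psi\}=1,\qquad\{\psi_k,\dot\Psi\}=k,\\
[\ell_n,\ja]=\dot\ja+n\ja+\mu n^2,\qquad[\ell_n,\Psi]=\dot\Psi+\tfrac n2\Psi,\\
[s_k,\ja]=\dot\Psi+k\Psi,\qquad\{s_k,\Psi\}=\ja+2\mu k .
\end{gathered}
\end{equation}

Set $(X,Y)=(V,W)$ for $\epsilon=+$ and $(X,Y)=(W,V)/\langle W\rangle$ for $\epsilon=-$. Then $\langle X\rangle=1$. Also $\langle Y\rangle=0$, except in the R sector with $\epsilon=-$, where $\langle Y\rangle=1/(\sqrt2P)$. The weights $(h_X,h_Y)$ are $(d,d+\frac12)$ for $\epsilon=+$ and $(d+\frac12,d)$ for $\epsilon=-$. The Ward identities become
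\begin{equation}\label{wf}
\begin{aligned}
&P[a_n,U]=\dot U+nh_UU-[\ell_n,U],\qquad U=X,Y,\\
\epsilon=+:\quad&P[\psi_k,X]=Y-[s_k,X],\qquad P\{\psi_k,Y\}=\dot X+2kdX-\{s_k,Y\},\\
\epsilon=-:\quad&P[\psi_k,X]=\dot Y+2kdY-[s_k,X],\qquad P\{\psi_k,Y\}=X-\{s_k,Y\}.
\end{aligned}
\end{equation}

\paragraph{Existence of the expansion.}
Call the sum of the levels of the bra and the ket the total level of a matrix element. In an element of total level $T>0$, one of the two states contains an oscillator. Move it to the other side using \eqref{wf}. The result is a combination of elements of lower total level, plus $P^{-1}$ times a combination of elements of total level at most $T$. All coefficients are independent of $P$. For large $P$ this finite linear system can be solved for the elements of total level $T$. By induction on $T$, all entries of $X$ and $Y$ are bounded as $P\to\infty$.

Hence $X=\sum_{j\geqslant0}X_jP^{-j}$ and $Y=\sum_{j\geqslant0}Y_jP^{-j}$ entrywise. The same induction shows that each $X_j$ and $Y_j$ is determined by its vacuum element and its brackets with $a_n$ and $\psi_k$. These brackets are given by \eqref{wf} in terms of the previous order.

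\paragraph{The first orders.}
Put $h=h_X$, $\gamma_+=-d$ and $\gamma_-=d-\frac12$. At orders $0$ and $1$ we find from \eqref{comm} and \eqref{wf}
\[
X_0=1,\quad Y_0=0,\qquad X_1=h\,\ja,\qquad Y_1=2d\,\dot\Psi\ \ (\epsilon=+),\quad Y_1=\Psi\ \ (\epsilon=-).
\]
At the next order, for both types,
\[
[a_n,X_2]=nh(h-1)\ja-h\mu n^2,\qquad[\psi_k,X_2]=-\gamma_\epsilon(\dot\Psi-k\Psi).
\]
The solution with zero vacuum element is
\[
X_2=\tfrac12h(h-1):\!\ja^2\!:-\,h\mu\,\dot\ja-\gamma_\epsilon:\!\Psi\dot\Psi\!:.
\]
For $\epsilon=-$ we also need $Y_2$. Its brackets are $[a_n,Y_2]=n\gamma_-\Psi$ and $\{\psi_k,Y_2\}=\gamma_-\ja-2\mu k$, so
\[
Y_2=\gamma_-\,\ja\Psi-2\mu\dot\Psi .
\]
Only the level-preserving parts, denoted by a bar, contribute to traces. They are
\begin{equation}\label{bar}
\begin{aligned}
\bar X&=1+P^{-2}\big(h(h-1)N_B+2\gamma_\epsilon N_F\big)+O(P^{-3}),\\
\bar Y&=P^{-1}\psi_0+P^{-2}\gamma_-s_0+O(P^{-3})\qquad(\text{R sector},\ \epsilon=-).
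\end{aligned}
\end{equation}

\paragraph{The traces.}
The blocks are even in $P$, so an error $O(P^{-3})$ in a block is in fact $O(\Delta^{-2})$. Also $P^{-2}=(2\Delta)^{-1}+O(\Delta^{-2})$.

The four blocks $(\NS,\pm)$ and $(\Ra,\pm)$ are equal to $\Tr q^NX$. We have $\Tr q^N=\Xi$, $\Tr q^NN_B=\Xi B$ and $\Tr q^NN_F=\Xi\Phi$. Hence $\alpha=\frac12h(h-1)$ and $\gamma=\gamma_\epsilon$, which are the first two rows of the table.

For the $\Rt$ blocks we use
\[
\Tr q^N\sqrt2\psi_0=1,\qquad\Tr q^N\sqrt2\psi_0N_B=B,\qquad\Tr q^N\sqrt2\psi_0N_F=-B,\qquad\Tr q^Ns_0=0 .
\]
They give
\[
\F^{\Rt,+}=\Tr q^N\sqrt2\,(\psi_0+P^{-1}s_0)\bar X=1+P^{-2}\big(d(d-1)+2d\big)B+O(P^{-3}),
\]
which is the third row.

Finally, $\F^{\Rt,-}=\sqrt2P\Tr q^NY$. Since $\psi_0^2=\frac12$, we have $\Tr q^NY=\Tr q^N\psi_0\{\psi_0,Y\}$. The last identity in \eqref{wf}, at $k=0$, then gives
\[
\F^{\Rt,-}=\Tr q^N\sqrt2\psi_0\big(\bar X-\{s_0,\bar Y\}\big).
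\]
The relation $S_0^2=L_0-\frac c{24}$ implies $\{s_0,\psi_0\}=0$ and $s_0^2=N$. By \eqref{bar},
\[
\bar X-\{s_0,\bar Y\}=1+P^{-2}\big(h(h-1)-2\gamma_-\big)N_B+O(P^{-3}).
\]
For $h=d+\frac12$ the coefficient of $P^{-2}N_B$ is $(d-\frac12)(d-\frac32)$, which is the last row. \hfill$\Box$

\section{Proof of Proposition \ref{p3}}

The bound on $v_i-u_j$ follows from \eqref{den} and \eqref{eta}, because $s+s'\geqslant2$ and $r+r'\geqslant2$.

To estimate \eqref{R}, we assign to each $(m,n)\in E^+_{rs}$ a partner $(m,\tilde n)\in E^\epsilon_{rs}$. For $\epsilon=+$ take $\tilde n=n$. For $\epsilon=-$, fix $m$ and split the $2s$ odd numbers $n$ with $|n|<2s$ into $s$ pairs of neighbours. Each pair contains one point of $E^+_{rs}$ and one of $E^-_{rs}$, and we make these partners. In both cases the assignment is a bijection and $|\tilde n-n|\leqslant2$.

The numerator factor belonging to the partner of $(1,1)$ is bounded. Every other point of $E^+_{rs}$ has $m+|n|\geqslant4$, so that
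\[
|x_{m-1,n-1}|,\ |x_{m+1,n+1}|\ \geqslant\ \eta\,(m+|n|-2)\ \geqslant\ \eta\sqrt{m|n|}.
\]
In the ratio
\[
\frac{d+e_{m\tilde n}}{e_{mn}}=\frac{x_{m,\tilde n}-\lambda}{x_{m-1,n-1}}\cdot\frac{x_{m,\tilde n}+\lambda}{x_{m+1,n+1}}
\]
each numerator differs from its denominator by a bounded amount. Together with $|y_{rs}|\leqslant C(r+s)$ and $|Q|\geqslant2\eta$, this gives
\[
|R_{rs}|\leqslant\frac{C(r+s)}\eta\,\prod\nolimits'_{E^+_{rs}}\Big(1+\frac{C}{\eta\sqrt{m|n|}}\Big)^2 .
\]
The first bound on $R_{rs}$ follows from $\sum_{E^+_{rs}}(m|n|)^{-1/2}\leqslant C\sqrt{rs}$. The second follows because the product has $rs-1$ factors and $\eta\leqslant1$. \hfill$\Box$

\section{Formulae at the lowest orders}

The following calculations illustrate the conventions and check \eqref{prod}. They are not used in the proofs.

For the block $(\NS,+)$, formula \eqref{R} gives
\[
R_{11}=-\frac d2,\qquad R_{31}=-\frac{d(d+b^2-1)(d+3b^2+1)}{2(b^4-1)},
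\]
and $R_{13}$ is obtained from $R_{31}$ by $b\to b^{-1}$. Thus $R_{31}+R_{13}=\frac12d(d^2-4)$, and the sum over subsets is
\[
\T_\infty=1+d\,q^{1/2}-\tfrac13d(d^2-4)\,q^{3/2}+O(q^2).
\]
This is also the expansion of $\prod_{n\geqslant1}(1-q^n)^{d(d-1)/2}(1+q^{n-1/2})^d$. The coefficient $H_{1/2}=-d/(2\Delta)$ agrees with the value $\langle S_{-1/2}\nu|V|S_{-1/2}\nu\rangle=2\Delta-d$ obtained directly from \eqref{ward}. It is printed with the opposite sign in Appendix C of \cite{HJS12}.

In the R sector, for $(r,s)=(2,1)$ and $\epsilon=+$, one finds
\[
\chi=\Big(L_{-1}-\frac{ib}{\sqrt2}S_{-1}\Big)\nu_{x_{2,1}},\qquad
S_0\chi=\frac{i(b^{-1}-2b)}{2\sqrt2}\,\chi,\qquad
\langle\nu_x|V|\chi\rangle=\frac{(x-b)^2-\lambda^2}{8},
\]
in agreement with facts 1 and 3 of Section 3. The residues at level one are
\[
R_{21}=-\frac{(1\pm2b^2)\,d\,(d+b^2-1)}{2(b^4-1)}\quad(\epsilon=+),\qquad
R_{21}=-\frac{(1\pm2b^2)(d-\frac12)(d+b^2+\frac12)}{2(b^4-1)}\quad(\epsilon=-).
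\]
The upper signs refer to $(\Ra,+)$ and $(\Rt,-)$, and the lower signs to $(\Rt,+)$ and $(\Ra,-)$. Again $R_{12}$ follows by $b\to b^{-1}$. The sum $R_{21}+R_{12}$ equals
\[
\tfrac12d(d-3),\qquad\tfrac12(d-\tfrac12)(d+\tfrac52),\qquad\tfrac12d(d+1),\qquad\tfrac12(d-\tfrac12)(d-\tfrac32)
\]
for $(\Ra,+)$, $(\Ra,-)$, $(\Rt,+)$ and $(\Rt,-)$ respectively. In each case this is $\alpha+\gamma$, as \eqref{prod} requires.

\end{document}
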